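\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathrm e}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\erf}{erf}

\title[Diffusivity from a final state by the maximum principle]
{Recovery of a scalar diffusivity from one final state by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30; Secondary 35K20, 35B50}
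\keywords{Inverse parabolic problem, diffusivity, final data, Lipschitz stability, maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C.-L.~Lin and Y.-H.~Lin that one final state of the heat equation, produced by an exponential boundary input, determines a scalar diffusivity with Lipschitz stability. The proof consists of a maximum principle estimate, Duhamel's formula, and an integration by parts. It needs no resolvent estimates, contour integrals, or $L^p$ regularity theory, and its constants are explicit. It also shows that the boundary values of the diffusivity need not be known.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a smooth bounded connected domain in $\R^n$, $n\ge2$. A body occupying $\Om$, with diffusivity $a=a(x)>0$, is heated through its boundary at an exponential rate $\lambda>0$:
\begin{equation}\label{eq:experiment}
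\begin{cases}
\partial_tu-\Div(a\nabla u)=0 &\text{in }\Om\times(0,\infty),\\
u=\e^{\lambda t} &\text{on }\partial\Om\times(0,\infty),\\
u(\cdot,0)=1 &\text{in }\Om.
\end{cases}
\end{equation}
We wish to find $a$ from the temperature $u(T)=u(\cdot,T)$ at one time $T>0$. Alessandrini \cite[Problem~8.2]{Ale} asked whether some choice of initial and boundary data makes this possible when $a$ is known on $\partial\Om$. Lin and Lin \cite[Theorem~1.1]{LL} proved that, under a priori bounds on $a$, the choice \eqref{eq:experiment} with large $\lambda$ does.

The obstacle is that $\Div(a\nabla u(T))$ equals $\partial_tu(T)$, which is not observed and which itself depends on $a$. One has to show that this dependence is weak compared with the size of $\partial_tu(T)$.

\subsection{Related results}

Early work on the problem includes \cite{AV} and a one-dimensional uniqueness theorem in \cite{Isa}. For large observation times and dimensions at most three, \cite{Tri} proves Lipschitz stability by spectral perturbation, and \cite{JLQZ} proves H\"older stability by an energy method. Source-free subdiffusion at large times is treated in \cite{HJZ}.

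The theorem of \cite{LL} holds at every positive time and in every dimension $n\ge2$. Its proof expresses the time derivative of a normalized solution through the final state, by applying the function $s/(\e^{Ts}-1)$ to the shifted diffusion operator. The main step, \cite[Lemma~2.5]{LL}, compares these operator functions for two diffusivities. It uses a contour integral and a gradient bound for the complex resolvent, obtained by iterating $W^{2,p}$ estimates. Further steps use analyticity of the semigroup on $L^p$, Schauder estimates, and an elliptic barrier.

In the stationary problem, \cite{Ric} treats the equation as a transport equation for $a$, with data required only on the inflow boundary. Test functions containing the relative difference of two coefficients are used in \cite{BCDPW}.

\subsection{Main result}

Functions are real-valued, $\norm{\cdot}_p$ is the norm of $L^p(\Om)$, and $\ip{\cdot}{\cdot}$ is the inner product of $L^2(\Om)$. Given $\alpha,\kappa\in(0,1)$ and $M>0$, we work in the class of \cite{LL},
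\[
\mathcal A_{\kappa,M}=\{a\in C^{1,\alpha}(\overline\Om):\ \kappa\le a\le\kappa^{-1},\ \norm{a}_{C^{1,\alpha}(\overline\Om)}\le M\},
\]
with the convention that $\norm{\nabla a}_\infty\le\norm{a}_{C^{1,\alpha}(\overline\Om)}$.

\begin{theorem}\label{thm:main}
Let $T_*>0$. There exist $\lambda_*,C_*>0$, determined by $\Om,n,\kappa,M,T_*$, such that for all $\lambda\ge\lambda_*$ and all $a_1,a_2\in\mathcal A_{\kappa,M}$, the corresponding solutions of \eqref{eq:experiment} satisfy
\begin{equation}\label{eq:stability}
\norm{a_1-a_2}_{L^2(\Om)}\le C_*\norm{u_1(T)-u_2(T)}_{H^2(\Om)},\qquad T\ge T_*.
\end{equation}
Hence $a_1=a_2$ whenever $u_1(T)=u_2(T)$ for some $T\ge T_*$.
\end{theorem}

This contains \cite[Theorem~1.1]{LL}, which has the additional hypothesis $a_1=a_2$ on $\partial\Om$. We do not revisit the results of \cite{LL} on other inputs or on the optimality of the $H^2$ norm.

\subsection{Ideas of the proof}

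Let $h_a$ solve the heat equation in \eqref{eq:experiment} with initial value $1$ and boundary value $0$. We call it the cooling solution. It is related to $u$ by
\[
\Div(a\nabla u(T))=\lambda\bigl(u(T)-h_a(T)\bigr).
\]
A normalized form of this identity appears in \cite[Section~2.2]{LL}, where it serves to prove regularity and positivity. Our starting point is to use it also for comparing two diffusivities. The only unobserved term on the right is $h_a(T)$, and \emph{$h_a$ does not depend on $\lambda$}. Changing $a$ therefore produces an unobserved error of order $\lambda\norm{a_1-a_2}_2$, while the right-hand side itself is at least of order $\lambda^2$. For large $\lambda$ the error is absorbed.

Two bounds are needed for this, uniformly in $a$: that $h_a(t)$ stays away from $1$, and that $|\nabla h_a(t)|\le Ct^{-1/2}$. Both follow from one explicit modulus of continuity for $h_a(t)$.

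The experiment, the test function $(a_1-a_2)/a_2$, and the plan of absorbing an error by positivity are taken from \cite{LL}. The gradient bound is classical, and we prove it by the two-point maximum principle as in \cite{IL,AC,PP}, the analytic form of coupling by reflection \cite{LR}. Duhamel's formula is combined with such a bound in \cite[Section~2]{JLQZ}, where the bound is derived from maximum-norm resolvent estimates; Lemma~\ref{lem:perturbation} is a version of that argument. The boundary values of $a$ turn out to be unnecessary because $\nabla u(T)$ has no inflow boundary in the sense of \cite{Ric}.

\para{Organization of the paper} Section~\ref{sec:cooling} estimates $h_a$. Sections~\ref{sec:final} and~\ref{sec:perturbation} deduce the lower bound and the error bound, and Section~\ref{sec:comparison} combines them.

\section{Global recovery}

\subsection{Uniform estimates for the cooling solution}\label{sec:cooling}

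Let $a\in\mathcal A_{\kappa,M}$. Besides the weak maximum principle, we quote two textbook facts about the forward problem. Both are used only qualitatively.
\begin{enumerate}
\item[(F1)] The Dirichlet operator $L_a=-\Div(a\nabla)$ is positive and self-adjoint on $L^2(\Om)$, with domain $H^2(\Om)\cap H_0^1(\Om)$; for the domain see \cite[Theorem~8.12]{GT}.
\item[(F2)] If $f\in C_c^\infty(\Om)$, then $w(t)=\e^{-tL_a}f$ is a classical solution of $w_t=a\Delta w+\nabla a\cdot\nabla w$. It is continuous on $\overline\Om\times[0,\infty)$ and vanishes on $\partial\Om$; see \cite[Chapter~IV, Theorem~5.2]{LSU}.
\end{enumerate}
In this notation, $h_a(t)=\e^{-tL_a}1$.

Let $D$ be the diameter of $\Om$. Since $\Om$ is smooth, each boundary point has an exterior tangent ball of a fixed radius $\rho$, and all $a\in\mathcal A_{\kappa,M}$ have a common Lipschitz constant $\ell=C_\Om M$ on $\overline\Om$. Put
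\[
k=\frac{(n+1)\ell}{\kappa}+\frac{n-1}{\kappa^2\rho},\qquad
c=\kappa k^2\e^{-2kD},\qquad
\omega(s,t)=\erf\Bigl(\frac{1-\e^{-ks}}{2\sqrt{ct}}\Bigr),
\]
where $\erf z=\frac2{\sqrt\pi}\int_0^z\e^{-\eta^2}\,d\eta$. Thus $\omega(s,t)=E(1-\e^{-ks},t)$, where $E(\sigma,t)$ solves $E_t=cE_{\sigma\sigma}$ and is increasing and concave in $\sigma\ge0$. The chain rule gives $\omega_s=k\e^{-ks}E_\sigma$ and $\omega_{ss}+k\omega_s=k^2\e^{-2ks}E_{\sigma\sigma}$. Hence, for $0\le s\le D$ and $t>0$,
\begin{equation}\label{eq:omega}
0\le\omega_s\le\frac{\e^{kD}}{\sqrt{\pi\kappa t}},\qquad
\omega_{ss}\le0,\qquad
\kappa(\omega_{ss}+k\omega_s)\le\omega_t.
\end{equation}
We set $\omega(0,0)=0$ and $\omega(s,0)=1$ for $s>0$. Then $\omega$ is lower semicontinuous on $[0,D]\times[0,\infty)$.

\begin{lemma}\label{lem:cooling}
For every $a\in\mathcal A_{\kappa,M}$ and $t>0$,
\[
0\le h_a(t)\le\omega(D,t)<1,\qquad
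\norm{\nabla h_a(t)}_\infty\le\frac{\e^{kD}}{\sqrt{\pi\kappa t}}.
\]
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(\Om)$ with $0\le f\le1$, and let $w(t)=\e^{-tL_a}f$. The maximum principle gives $0\le w\le1$. We claim that
\begin{equation}\label{eq:modulus}
w(x,t)-w(y,t)\le\omega(|x-y|,t),\qquad x,y\in\overline\Om,\ t>0.
\end{equation}
This suffices. Indeed, taking $y\in\partial\Om$ gives $w(t)\le\omega(D,t)$, and letting $y\to x$ gives $|\nabla w(t)|\le\omega_s(0,t)$. As $f\to1$ in $L^2(\Om)$, we have $w(t)\to h_a(t)$ in $L^2(\Om)$, and these bounds pass to the limit.

\emph{Boundary points.} Let $y\in\partial\Om$, let $y_*$ be the center of the exterior ball at $y$, and put $s(x)=|x-y_*|-\rho$. In $\Om$ we have $0<s(x)\le|x-y|$, $|\nabla s|=1$, and $\Delta s\le(n-1)/\rho$. By \eqref{eq:omega} and the choice of $k$, the function $\phi(x,t)=\omega(s(x),t)$ satisfies
\[
\Div(a\nabla\phi)=a\omega_{ss}+(a\Delta s+\nabla a\cdot\nabla s)\omega_s
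\le\kappa(\omega_{ss}+k\omega_s)\le\phi_t.
\]
So $w-\phi$ is a subsolution. It is upper semicontinuous on $\overline\Om\times[0,\infty)$ and nonpositive on the parabolic boundary. The maximum principle gives $w\le\phi$, which proves \eqref{eq:modulus} for $y\in\partial\Om$.

\emph{Interior points.} Suppose that \eqref{eq:modulus} fails. Then, for some $\varepsilon,T>0$, the upper semicontinuous function
\[
\Phi(x,y,t)=w(x,t)-w(y,t)-\omega(|x-y|,t)-\varepsilon t
\]
attains a positive maximum over $\overline\Om\times\overline\Om\times[0,T]$ at a point $(x,y,t)$. Clearly $x\ne y$. Moreover, $t>0$ because $0\le f\le1$, $x\in\Om$ because $w\ge0$, and $y\in\Om$ by the boundary case. Rotate coordinates so that $x-y=se_1$ with $s>0$. The first-order conditions at the maximum are
\begin{equation}\label{eq:first-order}
\nabla w(x,t)=\nabla w(y,t)=\omega_se_1,\qquad
w_t(x,t)-w_t(y,t)\ge\omega_t+\varepsilon.
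\end{equation}

Put $p=\sqrt{a(x)}$ and $q=\sqrt{a(y)}$. For $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, let $\xi^*=(-\xi_1,\xi')$. The distance between $x+p\xi$ and $y+q\xi^*$ is
\[
\sqrt{(s+(p+q)\xi_1)^2+(p-q)^2|\xi'|^2}.
\]
At $\xi=0$ it has gradient $(p+q)e_1$ and Laplacian $(n-1)(p-q)^2/s$. The function $\xi\mapsto\Phi(x+p\xi,y+q\xi^*,t)$ has a maximum at $\xi=0$, so its Laplacian there is nonpositive. That is,
\[
a(x)\Delta w(x,t)-a(y)\Delta w(y,t)\le(p+q)^2\omega_{ss}+(n-1)\frac{(p-q)^2}{s}\,\omega_s.
\]
Here $(p+q)^2\ge\kappa$ and $(p-q)^2\le|p^2-q^2|\le\ell s$. Also, $|\nabla a\cdot\nabla w|\le\ell\omega_s$ at both $(x,t)$ and $(y,t)$. The equation for $w$ and \eqref{eq:omega} now give
\[
w_t(x,t)-w_t(y,t)\le\kappa\omega_{ss}+(n+1)\ell\,\omega_s\le\omega_t,
\]
contradicting \eqref{eq:first-order}.
\end{proof}

\subsection{The equation at the final time and its positivity}\label{sec:final}

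Fix $T_*>0$ and define
\[
m=\int_0^{T_*}\bigl(1-\omega(D,t)\bigr)\,dt>0.
\]
We write $\nu$ for the outer unit normal of $\partial\Om$.

\begin{lemma}\label{lem:final}
Let $a\in\mathcal A_{\kappa,M}$, $\lambda>0$, and $T\ge T_*$. The solution of \eqref{eq:experiment} satisfies $u(T)\in H^2(\Om)$, $\partial_\nu u(T)\ge0$ on $\partial\Om$, and
\begin{equation}\label{eq:final}
\Div(a\nabla u(T))=\lambda\bigl(u(T)-h_a(T)\bigr)\ge m\lambda^2\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $v=\e^{\lambda t}-u$, problem \eqref{eq:experiment} reads $\partial_tv+L_av=\lambda\e^{\lambda t}$, $v(0)=0$. By Duhamel's formula and the spectral theorem,
\begin{equation}\label{eq:duhamel}
v(T)=\lambda\int_0^T\e^{\lambda(T-t)}h_a(t)\,dt
=\lambda(L_a+\lambda)^{-1}\bigl(\e^{\lambda T}-h_a(T)\bigr).
\end{equation}
The second expression shows that $v(T)\in H^2(\Om)\cap H_0^1(\Om)$ and $L_av(T)=\lambda(u(T)-h_a(T))$. This is the equality in \eqref{eq:final}.

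The first expression shows that $v(T)\ge0$. On almost every short inner normal segment, $v(T)$ is an $H^2$ function, hence a $C^1$ function, of one variable, and it vanishes at the boundary. Thus $\partial_\nu u(T)=-\partial_\nu v(T)\ge0$ in the sense of traces.

Finally, $\e^{\lambda T}-1=\lambda\int_0^T\e^{\lambda(T-t)}\,dt$, so \eqref{eq:duhamel} and Lemma~\ref{lem:cooling} give
\begin{equation}\label{eq:growth}
u(T)-h_a(T)\ge u(T)-1=\lambda\int_0^T\e^{\lambda(T-t)}\bigl(1-h_a(t)\bigr)\,dt\ge m\lambda.
\end{equation}
This is the inequality in \eqref{eq:final}.
\end{proof}

\subsection{Perturbation of the cooling solution}\label{sec:perturbation}

The rate $\lambda$ plays no role in the next estimate.

\begin{lemma}\label{lem:perturbation}
Let $B=\sqrt\pi\,\e^{kD}/\kappa$. For all $a_1,a_2\in\mathcal A_{\kappa,M}$ and $T>0$,
\[
\norm{h_{a_1}(T)-h_{a_2}(T)}_2\le B\norm{a_1-a_2}_2.
\]
\end{lemma}

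\begin{proof}
Take $f\in L^2(\Om)$ with $\norm{f}_2=1$, and put $\psi(t)=\e^{-(T-t)L_{a_1}}f$. For $0<t<T$, the spectral theorem gives
\[
\kappa\norm{\nabla\psi(t)}_2^2\le\ip{L_{a_1}\psi(t)}{\psi(t)}
\le\sup_{\mu>0}\mu\e^{-2(T-t)\mu}\le\frac1{T-t}.
\]
The function $t\mapsto\ip{h_{a_2}(t)}{\psi(t)}$ is continuous on $[0,T]$. It equals $\ip{h_{a_1}(T)}{f}$ at $t=0$, by self-adjointness, and $\ip{h_{a_2}(T)}{f}$ at $t=T$. On $(0,T)$ its derivative is
\[
\ip{h_{a_2}}{L_{a_1}\psi}-\ip{L_{a_2}h_{a_2}}{\psi}
=\int_\Om(a_1-a_2)\nabla h_{a_2}\cdot\nabla\psi\,dx.
\]
Integrating and using the gradient bound of Lemma~\ref{lem:cooling}, we obtain
\[
|\ip{h_{a_1}(T)-h_{a_2}(T)}{f}|
\le\frac{\e^{kD}}{\kappa\sqrt\pi}\,\norm{a_1-a_2}_2\int_0^T\frac{dt}{\sqrt{t(T-t)}}.
\]
The last integral equals $\pi$, and the lemma follows on taking the supremum over $f$.
\end{proof}

\subsection{Comparison of two diffusivities and choice of the rate}\label{sec:comparison}

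\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\lambda_*=4B/(\kappa m)$, and let $\lambda\ge\lambda_*$ and $T\ge T_*$. Write
\[
b=a_1-a_2,\qquad r=b/a_2,\qquad d=u_1(T)-u_2(T),\qquad X=a_2\nabla u_2(T).
\]
Then $r\in C^1(\overline\Om)$, $X\in H^1(\Om;\R^n)$, and $rX=b\nabla u_2(T)$. Subtracting the equalities \eqref{eq:final} for $a_1$ and $a_2$ gives
\[
\Div(rX)=\lambda d-\Div(a_1\nabla d)-\lambda\bigl(h_{a_1}(T)-h_{a_2}(T)\bigr).
\]
With $C_0=n/\kappa+\ell$, Lemma~\ref{lem:perturbation} therefore yields
\begin{equation}\label{eq:upper}
\norm{\Div(rX)}_2\le(\lambda+C_0)\norm{d}_{H^2}+\lambda B\norm{b}_2.
\end{equation}

On the other hand, Lemma~\ref{lem:final} gives $\Div X\ge m\lambda^2$ in $\Om$ and $X\cdot\nu\ge0$ on $\partial\Om$. Integrating the identity $2r\Div(rX)=r^2\Div X+\Div(r^2X)$, we find
\[
2\int_\Om r\Div(rX)\,dx
=\int_\Om r^2\Div X\,dx+\int_{\partial\Om}r^2\,X\cdot\nu\,dS
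\ge m\lambda^2\norm{r}_2^2.
\]
The Cauchy--Schwarz inequality, the bound $|r|\ge\kappa|b|$, and the choice of $\lambda_*$ give
\begin{equation}\label{eq:lower}
\norm{\Div(rX)}_2\ge\tfrac12\kappa m\lambda^2\norm{b}_2\ge2\lambda B\norm{b}_2.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower}, we obtain $\lambda B\norm{b}_2\le(\lambda+C_0)\norm{d}_{H^2}$. This proves \eqref{eq:stability} with $C_*=(1+C_0/\lambda_*)/B$.
\end{proof}

\begin{remark}
Keeping the exponential factor in \eqref{eq:growth} improves the constants. Let $\theta=1-\omega(D,T_*/2)$. Since $\omega$ decreases in $t$, integration over $(T_*/2,T)$ shows that $m\lambda$ can be replaced in \eqref{eq:growth} by $N=\theta(\e^{\lambda(T-T_*/2)}-1)$. The absorption needs only $N\ge4B/\kappa$, which holds for
\[
\lambda\ge\frac2{T_*}\log\Bigl(1+\frac{4B}{\kappa\theta}\Bigr).
\]
This threshold is $O(T_*^{-2})$ as $T_*\to0$. The resulting stability constant is $4(\lambda+C_0)/(\kappa\lambda N)$. It decays like $\e^{-\lambda T}$ as $T\to\infty$, as does the constant in \cite[Section~2.4]{LL}.
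\end{remark}

\end{document}
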